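\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Dense Rows in $\ell_2$-Restricted Isometries: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a matrix with $n$ columns has a kernel of dimension $\Omega(n)$, and yet preserves the $\ell_2$-norm of all $\Omega(n)$-sparse vectors up to a constant factor. Guruswami, Manohar and Mosheiff proved that many of its rows must have $\Omega(\log n)$ nonzero entries.

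We give a short, elementary proof of their theorem in its full quantitative form. We sort the entries of the orthogonal projection onto the kernel into large, medium and small ones, and estimate a single inner product in two ways. The same argument improves the bound from $\Omega(\log n)$ to $n^{\Omega(1)}$.

\medskip\noindent{\footnotesize\textbf{Keywords}: Restricted Isometry Property, Row Sparsity, Thresholding, Locally Testable Codes}
\end{abstract}

\section{Introduction}\label{sec:intro}

An $\frac n2\times n$ matrix of independent random signs annihilates a subspace of dimension at least $n/2$. Nevertheless, for a small constant $\delta>0$, with high probability it stretches all vectors with at most $\delta n$ nonzero entries by roughly the same factor \cite{BDDW08}. This behavior is captured by the Restricted Isometry Property (RIP).

\begin{definition}\label{def:RIP}
Call a vector \emph{$k$-sparse} if at most $k$ of its entries are nonzero. For $p,D\ge1$, we say that $A\in\R^{m\times n}$ is \emph{$(k,D)$-$\ell_p$-RIP} if, after $A$ is multiplied by a suitable positive scalar,
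\[
\norm{x}_p\le\norm{Ax}_p\le D\norm{x}_p\qquad\text{for all $k$-sparse $x\in\R^n$.}
\]
\end{definition}

The property comes from compressed sensing \cite{CT05,CRT06}. When $k$ and $\dim\ker(A)$ are both linear in $n$, it also has a coding-theoretic reading, put forward by Guruswami, Manohar and Mosheiff \cite{GMM22b}. The kernel is a code of constant rate, the rows are its tests, and the RIP says that the tests detect every sparse error in proportion to its size. Over finite fields there are good codes whose tests each read a constant number of coordinates \cite{DELLM22,PK22}. Can the rows of an $\ell_2$-RIP matrix be equally sparse?

For random sparse biregular matrices the answer is no \cite{GMM22a}. The main theorem of \cite{GMM22b} shows that it is no for all matrices: many rows must have $\Omega(\log n)$ nonzero entries. That proof, the only one we know of, has several stages. It converts the RIP into an ``analytic'' RIP, builds a test vector from the matrix exponential $e^{-tA^\top A}$, deletes columns to control the $\ell_1\to\ell_1$ norm of $A^\top A$, and uses a row removal lemma to set the dense rows aside. In this paper we give a direct proof that needs none of these stages.

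\subsection{Our results}

For constant parameters, our argument gives the following.

\begin{mtheorem}[Simplified Theorem~\ref{thm:main}]\label{thm:simple}
Fix constants $\beta,\delta,\eta\in(0,1)$ and $D\ge1$. There is $c=c(\beta,D)>0$ such that the following holds for large $n$. Let $A\in\R^{m\times n}$ be $(k,D)$-$\ell_2$-RIP, with $k\ge\delta n$ and $\dim\ker(A)=\beta n$. Then the rows of $A$ with at least $n^{c\eta}$ nonzero entries number at least $\delta n^{1-\eta}/D^2$, and they carry at least an $n^{-\eta}$ fraction of $\norm{A}_F^2$.
\end{mtheorem}

This is \cite[Theorem 1]{GMM22b} with $n^{c\eta}$ in place of $\Omega(\eta\log n)$. The formal version of their result \cite[Theorem 3]{GMM22b} says more: it allows the parameters to vary with $n$, and it measures the density of a row by the ratio of its $\ell_1$-norm to its $\ell_2$-norm. We recover all of it, under weaker hypotheses, in Theorem~\ref{thm:GMM}.

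Other sparsity lower bounds for $\ell_2$-RIP matrices \cite{Cha10,NN13,AGR15} concern the columns of matrices with few rows, and are aimed at $k=o(n)$. Like the result of \cite{GMM22b}, Theorem~\ref{thm:simple} concerns rows and puts no restriction on $m$.

The paper \cite{GMM22b} also has a companion theorem for $p\ne2$, whose proof is already short. For completeness we include a condensed version in Section~\ref{sec:ellp}.

\subsection{Proof overview}

Let $\Pi$ be the orthogonal projection onto $\ker(A)$. Its columns have norm at most $1$, and its diagonal entries have average $\beta$, so a constant fraction of $\norm{\Pi}_F^2$ sits on entries of constant size. Choose two thresholds $\tau$ and $\tau/R$, and write
\[
\Pi=Y+M+Z,
\]
where $Y$ holds the entries of magnitude at least $\tau$, $Z$ holds those below $\tau/R$, and $M$ holds the rest. By the pigeonhole principle, one of the first few choices $\tau=R^{-1},R^{-2},\dots$ makes $M$ much smaller than $Y$.

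The columns of $Y$ and $M$ are sparse, so the RIP says that $AY$ is large and $AM$ is small. As $A\Pi=0$, the matrix $AZ$ has to cancel most of $AY$, and so $\ip{AY,AZ}$ is very negative. On the other hand, the columns of $Y$ have $\ell_1$-norm at most $1/\tau$, and the entries of $Z$ are below $\tau/R$. It follows that a row $a$ of $A$ contributes at most $\norm{a}_1^2/R$ to this inner product. The sparse rows therefore cannot account for the cancellation, and the dense rows must.

Starting from the columns of $\Pi$ and measuring density by $\norm{a}_1/\norm{a}_2$ are ideas of \cite{GMM22b}. Cutting a kernel vector into blocks by magnitude and applying the RIP to the blocks is standard in compressed sensing \cite{CRT06}. Stopping at a scale where growth is slow is the ball-growing argument of \cite{Awe85,LR99}, applied here to magnitudes instead of graph distances.

\section{Preliminaries}

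\subsection{Notation and conventions}

From here on, the constants in $O(\cdot)$ and $\Omega(\cdot)$ are universal. We take $k$ to be an integer with $1\le k\le n$; rounding $k$ down affects only constants. We always scale an RIP matrix so that the inequalities of Definition~\ref{def:RIP} hold. All of our conclusions are invariant under scaling.

We write $X_{*u}$ for the $u$-th column of a matrix $X$, and set $\ip{X,X'}=\sum_{u,v}X_{uv}X'_{uv}$ and $\norm{X}_F^2=\ip{X,X}$. A sum over $a\in A$ runs over the rows of $A$, viewed as vectors in $\R^n$.

\subsection{Dense vectors}

\begin{definition}
A nonzero vector $a\in\R^n$ is \emph{$s$-dense} if $\norm{a}_1^2\ge s\norm{a}_2^2$.
\end{definition}

Every nonzero vector is $1$-dense. By Cauchy--Schwarz, an $s$-dense vector has at least $s$ nonzero entries. In terms of the distortion $\Delta_{1,2}(a)=\sqrt n\,\norm{a}_2/\norm{a}_1$ used in \cite{GMM22b}, being $s$-dense means that $\Delta_{1,2}(a)\le\sqrt{n/s}$.

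\section{$\ell_2$-RIP Matrices Have Many Dense Rows}

Our main result is the following. Theorem~\ref{thm:simple} is the case $N=n^\eta$, with $c=1/(3L)$.

\begin{mtheorem}\label{thm:main}
Let $A\in\R^{m\times n}$ be $(k,D)$-$\ell_2$-RIP with $\dim\ker(A)=\beta n>0$, and let $1\le N\le k$. Put
\[
L=1+\bigl\lceil 2D^2\log_2(2/\beta)\bigr\rceil
\qquad\text{and}\qquad
s=\max\Bigl\{1,\ \frac{\beta^2}{16D^2}\,N^{1/(2L)}\Bigr\}.
\]
Let $T$ be the submatrix formed by the $s$-dense rows of $A$. Then $\norm{T}_F^2\ge\norm{A}_F^2/N$, and $T$ has at least $k/(D^2N)$ rows.
\end{mtheorem}

We first check that this implies the theorem of Guruswami, Manohar and Mosheiff. They assume $C_1D^8/(1-\alpha)^4\le n^\eta\le C_2k^3/(D^4n^2)$ for some universal constants $C_1,C_2>0$. With $C_2=1$, this implies the hypothesis $n^\eta\le k$ below.\footnote{In the proof of \cite[Lemma 3.4]{GMM22b}, the bound $1/(2te)$ is derived for $\norm{Ax}_2^2$ but applied to $\norm{Ax}_2$. This affects only the dependence on $D$ and $\alpha$. Our proof gives the dependence exactly as it is stated in their theorem.}

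\begin{mtheorem}[{\cite[Theorem 3]{GMM22b}, with weaker hypotheses}]\label{thm:GMM}
Let $A\in\R^{m\times n}$ be $(k,D)$-$\ell_2$-RIP of rank $\alpha n$, where $0<\alpha<1$, and let $\eta>0$ satisfy $n^\eta\le k$. Then some submatrix $T$ of rows of $A$ has the following properties.
\begin{enumerate}
\item $\norm{T}_F^2\ge n^{-\eta}\norm{A}_F^2$.
\item $T$ has at least $k^3/(D^4n^{2+\eta})$ rows.
\item For some $s'=\Omega\bigl(\eta\sqrt{1-\alpha}\,\log n/D^3\bigr)$, each row $a$ of $T$ has $\Delta_{1,2}(a)\le\sqrt{n/s'}$, and $\norm{a-y}_2\ge\sqrt{s'/n}\,\norm{a}_2$ for all $s'$-sparse $y$.
\end{enumerate}
\end{mtheorem}

\begin{proof}[Proof of Theorem~\ref{thm:GMM} given Theorem~\ref{thm:main}]
Take $\beta=1-\alpha$ and $N=n^\eta$. The first two properties follow at once, since $k\le n$ and $D\ge1$. For the third, take $s'=s/4$. The definition of $s$, together with $\log z=O(z^{1/8})$ for $z\ge1$, gives
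\[
\eta\log n\le 2L\log\frac{16D^2s}{\beta^2}
= O\bigl(D^2\beta^{-1/4}\bigr)\cdot O\bigl(Ds\beta^{-1/4}\bigr)
= O\bigl(sD^3/\sqrt\beta\bigr),
\]
so $s'$ is as large as claimed. A row $a$ of $T$ has $\Delta_{1,2}(a)\le\sqrt{n/s}$. If $y$ is $s'$-sparse, then two applications of Cauchy--Schwarz give
\[
\sqrt n\,\norm{a-y}_2\ge\sum_{u:\,y_u=0}\abs{a_u}\ge\norm{a}_1-\sqrt{s'}\,\norm{a}_2\ge\sqrt{s'}\,\norm{a}_2. \qedhere
\]
\end{proof}

\subsection{Thresholding a projection}

The proof of Theorem~\ref{thm:main} uses three elementary facts about the large entries of a projection.

\begin{lemma}\label{lem:threshold}
Let $\Pi$ be the orthogonal projection onto a subspace of $\R^n$ of dimension $\beta n>0$, and let $R\ge2/\beta$. For $j\ge1$, obtain $\Pi_j$ from $\Pi$ by zeroing the entries of magnitude less than $R^{-j}$. Then:
\begin{enumerate}
\item\label{it:cols} Each column of $\Pi_j$ is $R^{2j}$-sparse and has $\ell_1$-norm at most $R^j$.
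\item\label{it:op} $\norm{\Pi_jx}_2\le R^j\norm{x}_2$ for all $x\in\R^n$.
\item\label{it:mass} $\beta^2n/2\le\norm{\Pi_j}_F^2\le\beta n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The squares of the entries in a column of $\Pi$ sum to at most $1$, and each surviving entry $z$ satisfies $1\le R^{2j}z^2$ and $\abs{z}\le R^jz^2$. This proves (\ref{it:cols}). Hence $\norm{\Pi_jx}_1\le R^j\norm{x}_1$ for all $x$, so every eigenvalue of $\Pi_j$ has magnitude at most $R^j$. Since $\Pi_j$ is symmetric, (\ref{it:op}) follows. Finally, $\norm{\Pi}_F^2=\tr\Pi=\beta n$. This gives the upper bound in (\ref{it:mass}), and by Cauchy--Schwarz the diagonal alone gives the lower bound:
\[
\norm{\Pi_j}_F^2\ge\sum_{u=1}^n\bigl(\Pi_{uu}^2-R^{-2}\bigr)\ge\beta^2n-\beta^2n/4. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The RIP applied to the standard basis vectors gives $n\le\norm{A}_F^2\le D^2n$. We begin with the bound on $\norm{T}_F^2$. It is trivial if $s=1$, so assume that $s>1$ and put
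\[
R=N^{1/(2L)}=16D^2s/\beta^2 .
\]
Let $\Pi$ be the orthogonal projection onto $\ker(A)$, and let $\Pi_1,\dots,\Pi_L$ be as in Lemma~\ref{lem:threshold}. Their columns are $k$-sparse, because $R^{2L}=N\le k$.

\paragraph{Choosing the scale.}
Bernoulli's inequality gives $(1+\frac1{2D^2})^{2D^2}\ge2$. By the choice of $L$ and Lemma~\ref{lem:threshold}(\ref{it:mass}),
\[
\Bigl(1+\frac1{2D^2}\Bigr)^{L-1}\ge\frac2\beta\ge\frac{\norm{\Pi_L}_F^2}{\norm{\Pi_1}_F^2}.
\]
So some $1\le j<L$ has $\norm{\Pi_{j+1}}_F^2\le(1+\frac1{2D^2})\norm{\Pi_j}_F^2$. Set
\[
Y=\Pi_j,\qquad M=\Pi_{j+1}-\Pi_j,\qquad Z=\Pi-\Pi_{j+1}.
\]
These are symmetric matrices with disjoint supports and sum $\Pi$, and $\norm{M}_F^2\le\norm{Y}_F^2/(2D^2)$.

\paragraph{The inner product $\ip{AY,AZ}$ is very negative.}
Apply the RIP to the columns of $M$ and of $Y$. Since $A\Pi=0$, we get
\[
\tfrac12\norm{Y}_F^2\ \ge\ \norm{AM}_F^2\ =\ \norm{AY+AZ}_F^2\ \ge\ \norm{Y}_F^2+2\ip{AY,AZ}.
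\]
Expanding the inner product over the rows of $A$ and using Lemma~\ref{lem:threshold}(\ref{it:mass}), we conclude that
\begin{equation}\label{eq:lower}
\sum_{a\in A}\abs{\ip{Ya,Za}}\ \ge\ -\ip{AY,AZ}\ \ge\ \frac{\norm{Y}_F^2}{4}\ \ge\ \frac{\beta^2n}{8}.
\end{equation}

\paragraph{Rows outside $T$ contribute at most half.}
For all $u,v$ we have $\abs{\ip{Y_{*u},Z_{*v}}}\le\norm{Y_{*u}}_1\norm{Z_{*v}}_\infty\le R^j\cdot R^{-j-1}=1/R$. Hence a row $a$ outside $T$ satisfies
\[
\abs{\ip{Ya,Za}}=\Bigl\lvert\sum_{u,v}a_ua_v\ip{Y_{*u},Z_{*v}}\Bigr\rvert\le\frac{\norm{a}_1^2}{R}\le\frac sR\,\norm{a}_2^2 .
\]
Together these rows contribute at most $sD^2n/R=\beta^2n/16$ to the sum in \eqref{eq:lower}.

\paragraph{Rows in $T$ supply the rest.}
Each row $a$ is orthogonal to $\ker(A)$, so $\Pi a=0$ and $Za=-\Pi_{j+1}a$. By Lemma~\ref{lem:threshold}(\ref{it:op}),
\[
\abs{\ip{Ya,Za}}\le R^{2j+1}\norm{a}_2^2\le\frac NR\,\norm{a}_2^2 .
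\]
Summing over the rows of $T$, we obtain $\frac NR\norm{T}_F^2\ge\beta^2n/16$. That is,
\[
\norm{T}_F^2\ge\frac{sD^2n}{N}\ge\frac{\norm{A}_F^2}{N}.
\]

\paragraph{Counting the rows.}
This last step is as in \cite{GMM22b}, and it applies for every $s\ge1$. Given a row $a$, let $b$ be its restriction to its $k$ entries of largest magnitude. Then $\norm{b}_2^2=\ip{a,b}\le\norm{Ab}_2\le D\norm{b}_2$, so $\norm{a}_2^2\le\frac nk\norm{b}_2^2\le D^2n/k$. Since $\norm{T}_F^2\ge n/N$, the matrix $T$ has at least $k/(D^2N)$ rows. \qed

\section{For $p\ne2$, the Rows Are Sparse on Average}\label{sec:ellp}

This section is independent of the previous one. The proof is that of \cite{GMM22b}, shortened by using random signs in place of Gaussians.

\begin{mtheorem}[{\cite[Theorem 5]{GMM22b}}]
Let $A\in\R^{m\times n}$ be $(k,D)$-$\ell_p$-RIP, and put $U=\sum_{a\in A}\norm{a}_p^p$ and $V=\sum_{a\in A}\norm{a}_2^p$. If $1\le p<2$, then $U\le D^p(n/k)^{1-p/2}\,V$. If $p>2$, then $V\le D^p(n/k)^{p/2-1}\,U$.
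\end{mtheorem}

\begin{proof}
The RIP applied to the standard basis vectors gives $n\le U\le D^pn$. Let $x$ be uniform among the vectors in $\{0,\pm1\}^n$ with exactly $k$ nonzero entries, and put $W=\E\norm{Ax}_p^p=\sum_{a\in A}\E\abs{\ip{a,x}}^p$. The RIP gives $k\le W\le D^pk$. Also $\E\ip{a,x}^2=\frac kn\norm{a}_2^2$, so by Jensen's inequality $W\le(k/n)^{p/2}V$ when $p<2$, and $W\ge(k/n)^{p/2}V$ when $p>2$. In the first case,
\[
U\le D^p(n/k)W\le D^p(n/k)^{1-p/2}\,V.
\]
In the second case,
\[
V\le(n/k)^{p/2}D^pk\le D^p(n/k)^{p/2-1}\,U. \qedhere
\]
\end{proof}

\end{document}
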